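# A short proof of the Miyazaki–Vogel theorem on arithmetic degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyazaki and Vogel determined how the arithmetic degree of a homogeneous ideal $I$ changes under a hypersurface section. We show that their theorem, including the criterion for equality, is the ordinary Bézout formula for the single module $I_{\ge r+1}/I$. The proof uses one elementary lemma on lengths and one exact sequence, and has no case distinctions.

## 1. Introduction

Let $K$ be any field and $S=K[x_0,\dots,x_n]$. Ideals of $S$ are homogeneous, and $S$-modules are finitely generated and graded. By dimension we mean Krull dimension minus one, and the dimension and degree of an ideal are those of its quotient ring. Thus $\mathfrak m=(x_0,\dots,x_n)$ has dimension $-1$ and degree $1$. The zero module has dimension $-\infty$. We write $\lambda$ for length.

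For an ideal $I$ and a prime $\mathfrak p$, let $\operatorname{mult}_I(\mathfrak p)$ be the length of the largest finite-length $S_{\mathfrak p}$-submodule of $(S/I)_{\mathfrak p}$. It is nonzero exactly when $\mathfrak p$ is an associated prime of $I$. This is the usual definition; the appendix checks that it agrees with the wording in [MV]. For $s\ge -1$, the $s$-th *arithmetic degree* [BM] is
$$
\operatorname{adeg}_s(I)=\sum_{\dim\mathfrak p=s}\operatorname{mult}_I(\mathfrak p)\,\deg\mathfrak p .
$$
Let $I_{\ge s}$ be the intersection of the primary components of $I$ of dimension at least $s$. An empty intersection is $S$.

**Theorem** (Miyazaki–Vogel [MV, Theorem 2.1]). *Let $r\ge0$, and let $F$ be a form of degree $\tau\ge1$ that lies in no associated prime of $I$ of dimension $\ge r$. Then*
$$
\operatorname{adeg}_{r-1}(I,F)-\operatorname{adeg}_{r-1}(I_{\ge r+1},F)\ \ge\ \tau\cdot\operatorname{adeg}_r(I),
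$$
*with equality if and only if $F$ lies in no associated prime of $I$ of dimension $r-1$.*

### Previous work

The proof in [MV] has four parts:

1. a formula for the arithmetic degree as an iterated difference of Hilbert polynomials, stated without proof (Lemma 2.5);
2. a calculation with such differences, involving seven modules (Lemma 2.6 and the main proof);
3. a comparison of the primary components of $(I,F)$ and $(I_{\ge r+1},F)$ (Lemma 2.7);
4. a separate calculation for $r=0$, with partial sums of Hilbert functions.

Miyazaki, Vogel and Yanagawa [MVY] later refined the theory, describing arithmetic degrees through the Hilbert polynomials of the modules $\operatorname{Ext}^i_S(S/I,S)$. I rely on [GH, §2] and [Hoa, proof of Lemma 1.3] for the contents of that paper and have not compared its proofs line by line. Vasconcelos proved the related inequality $\operatorname{adeg}(M/hM)\ge\operatorname{adeg}(M)$, for the total arithmetic degree and a regular linear form $h$, by tracking the associated primes of $M/hM$; see [V] and [GH, §2].

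### What is new

The contribution is the proof in Section 2. Put $J=I_{\ge r+1}$. We observe that the *whole left side* of the inequality is the ordinary degree of the module $(J,F)/(I,F)$, and that this module is the hypersurface section of $J/I$.

Part 1 above is then replaced by a short lemma, which we prove. Part 2 becomes a comparison of leading terms in one exact sequence. Parts 3 and 4 disappear. We use no Ext modules or duality, and we never determine the associated primes of $(I,F)$ or $(J,F)$.

The ingredients are standard. Measuring the $r$-dimensional components of $I$ by $J/I$ goes back to Hartshorne [H1]. This module is a term of the dimension filtration, which is used with arithmetic degrees in, for example, [Y] and [CGT]. The error term in formula (4) below also occurs inside the calculation in [MV].

Section 3 gives two by-products: a prime-by-prime form of the theorem, and a short proof of the regularity bound [MV, Theorem 3.1].

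## 2. The proof

We first recall the ordinary degree. If $\dim M\le s$, where $s\ge-1$, put
$$
\deg_s M=\sum_{\dim\mathfrak p=s}\lambda(M_{\mathfrak p})\deg\mathfrak p .
$$
This is positive if $\dim M=s$ and zero if $\dim M<s$. For any $M$, the Hilbert series $H_M(t)=\sum_j(\dim_K M_j)\,t^j$ satisfies
$$
\lim_{t\to1^-}(1-t)^{s+1}H_M(t)=
\begin{cases}\deg_s M&\text{if }\dim M\le s,\\ +\infty&\text{otherwise.}\end{cases}
\tag{1}
$$
This textbook formula holds for $M=S/\mathfrak p$ because $H_{S/\mathfrak p}(t)=h(t)/(1-t)^{\dim\mathfrak p+1}$ for a polynomial $h$ with $h(1)=\deg\mathfrak p$ [BH, §4.1]. It follows for all $M$ by taking a finite filtration whose factors are shifted modules $S/\mathfrak p$; each minimal prime $\mathfrak p$ of $M$ occurs in it $\lambda(M_{\mathfrak p})$ times [H2, Proposition I.7.4].

**Lemma.** *If $I\subseteq J$ are ideals with $\dim J/I\le s$, then*
$$
\operatorname{adeg}_s(I)-\operatorname{adeg}_s(J)=\deg_s(J/I).
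$$

*Proof.* Let $\dim\mathfrak p=s$. Then $L=(J/I)_{\mathfrak p}$ has finite length, so it lies in the largest finite-length submodule $T$ of $(S/I)_{\mathfrak p}$. An extension of finite-length modules has finite length, so $T/L$ is the largest finite-length submodule of $(S/J)_{\mathfrak p}$. Hence
$$
\operatorname{mult}_I(\mathfrak p)-\operatorname{mult}_J(\mathfrak p)=\lambda\big((J/I)_{\mathfrak p}\big).
\tag{2}
$$
Multiply by $\deg\mathfrak p$ and sum. ∎

**Proof of the Theorem.** Write $I=J\cap Q$, where $J=I_{\ge r+1}$ and $Q$ is the intersection of the other primary components. Put
$$
N=J/I,\qquad C=(I:F)/I,\qquad D=(J,F)/(I,F).
$$
Since $N$ embeds in $S/Q$, we have $\dim N\le r$. The associated primes of $J$ are those of $I$ of dimension $>r$. Thus $J:F=J$ and $\operatorname{adeg}_r(J)=0$, and the Lemma gives $\deg_rN=\operatorname{adeg}_r(I)$.

An element of $S/I$ lies in $C$ exactly when its annihilator contains $F$. So the associated primes of $C$ are the associated primes of $I$ that contain $F$. Hence $\dim C\le r-1$, and $\deg_{r-1}C=0$ if and only if $F$ lies in no associated prime of $I$ of dimension $r-1$.

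The sequence
$$
0\longrightarrow C(-\tau)\longrightarrow N(-\tau)\xrightarrow{\ F\ }N\longrightarrow D\longrightarrow0
\tag{3}
$$
is exact. Indeed, $I:F\subseteq J:F=J$, so $C$ is the kernel of $F$ on $N$. The natural map $N\to D$ is onto, and its kernel is $FN$ because
$$
J\cap(I,F)=I+F\,(J:F)=I+FJ .
$$

Therefore $H_D=(1-t^\tau)H_N+t^\tau H_C$. Multiply by $(1-t)^r$ and let $t\to1^-$. Since $(1-t^\tau)/(1-t)\to\tau$, formula (1) shows that $\dim D\le r-1$ and gives Bézout's formula for $N$:
$$
\deg_{r-1}D=\tau\deg_rN+\deg_{r-1}C .
$$
By the Lemma applied to $(I,F)\subseteq(J,F)$, this reads
$$
\operatorname{adeg}_{r-1}(I,F)-\operatorname{adeg}_{r-1}(J,F)=\tau\cdot\operatorname{adeg}_r(I)+\deg_{r-1}C .
\tag{4}
$$
The last term is nonnegative, and we saw above that it vanishes exactly under the stated condition. ∎

## 3. Consequences

Nothing in this section is needed for the Theorem.

Under the hypotheses of the Theorem, (4) gives
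$$
\operatorname{adeg}_{r-1}(I,F)\ge\tau\cdot\operatorname{adeg}_r(I),
\tag{5}
$$
with equality exactly when $\operatorname{adeg}_{r-1}(J,F)=\deg_{r-1}C=0$. This is [MV, Corollary 2.2]. Iterating it gives the Bézout-type statements [MV, Theorem 4.1(i), (ii)].

### The formula at a single prime

The sequence (3), unlike an identity between Hilbert polynomials, can be localized.

**Corollary 1.** *Under the hypotheses of the Theorem, every prime $\mathfrak p$ of dimension $r-1$ satisfies*
$$
\operatorname{mult}_{(I,F)}(\mathfrak p)-\operatorname{mult}_{(J,F)}(\mathfrak p)
=\lambda(C_{\mathfrak p})+\sum_{\substack{\mathfrak q\subset\mathfrak p\ \mathrm{prime}\\ \dim\mathfrak q=r}}\operatorname{mult}_I(\mathfrak q)\,\lambda\big((S/(\mathfrak q,F))_{\mathfrak p}\big).
$$

*Proof.* We use the following standard fact [Fu, Lemmas A.2.1 and A.2.7]. Let $M$ be a finitely generated module of Krull dimension at most one over a Noetherian local ring $R$. Let $\mathfrak q$ range over the nonmaximal primes in its support, and let $f\in R$ lie in none of them. Then
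$$
\lambda(M/fM)-\lambda(0:_Mf)=\sum_{\mathfrak q}\lambda(M_{\mathfrak q})\,\lambda\big(R/(\mathfrak q,f)\big).
$$
Take $R=S_{\mathfrak p}$, $M=N_{\mathfrak p}$ and $f=F$. The primes $\mathfrak q$ come from $r$-dimensional minimal primes of $N\subseteq S/I$. These are associated to $I$, so they do not contain $F$. By (3), the left side is $\lambda(D_{\mathfrak p})-\lambda(C_{\mathfrak p})$. By (2), we have $\lambda(N_{\mathfrak q})=\operatorname{mult}_I(\mathfrak q)$ and $\lambda(D_{\mathfrak p})=\operatorname{mult}_{(I,F)}(\mathfrak p)-\operatorname{mult}_{(J,F)}(\mathfrak p)$. ∎

### The regularity bound

Let $I$ be a proper ideal with Castelnuovo–Mumford regularity $m=\operatorname{reg}(S/I)+1$. Let $P$ be the Hilbert polynomial of $S/I$, and put $\Delta P(\ell)=P(\ell)-P(\ell-1)$.

The next bound is proved for $\ell\ge m-1$ in [MV, Theorem 3.1], using a Bertini theorem for associated primes [MV, Lemma 2.3]. Only the inequality (5) is needed.

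**Corollary 2.** *For all $r\ge0$ and all integers $\ell\ge m-2$, we have $\operatorname{adeg}_r(I)\le\Delta^rP(\ell)$.*

*Proof.* Let $N=I_{\ge r+1}/I$. Extending $K$ does not change $m$, $P$ or the number $\deg_rN=\operatorname{adeg}_r(I)$. By the Lemma, that number is at most the $r$-th arithmetic degree of the extended ideal. So we may assume that $K$ is infinite.

Let $X=\operatorname{Proj}S/I$. For $i\ge1$ we have $H^i(\mathcal O_X(j))=H^{i+1}_{\mathfrak m}(S/I)_j$, so the definition of regularity gives
$$
H^i(\mathcal O_X(j))=0\qquad\text{whenever } i\ge1 \text{ and } i+j>\ell .
\tag{6}
$$
We show by induction on $r$ that, for any ideal, (6) implies the bound.

If $r=0$, the subsheaf $\widetilde N\subseteq\mathcal O_X$ has finite support. Hence
$$
\operatorname{adeg}_0(I)=\deg_0N=h^0(\widetilde N(\ell))\le h^0(\mathcal O_X(\ell))=\chi(\mathcal O_X(\ell))=P(\ell).
$$

If $r\ge1$, choose a linear form $z$ lying in no associated prime of $I$ other than $\mathfrak m$, and let $Y=\operatorname{Proj}S/(I,z)$. The exact sequence
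$$
0\to\mathcal O_X(-1)\to\mathcal O_X\to\mathcal O_Y\to0
$$
shows that $Y$ satisfies (6) and has Hilbert polynomial $\Delta P$. By (5) and induction,
$$
\operatorname{adeg}_r(I)\le\operatorname{adeg}_{r-1}(I,z)\le\Delta^rP(\ell).\qquad∎
$$

## Appendix: the two definitions of multiplicity agree

This equivalence is well known, and we include it for completeness. Let $\mathfrak p$ be associated to $I$, with primary component $\mathfrak q$. Let $U$ be the intersection of the components whose primes lie strictly inside $\mathfrak p$. In [MV], $\operatorname{mult}_I(\mathfrak p)$ is the length of a maximal chain from $\mathfrak q\cap U$ to $U$ whose intermediate terms have the form $\mathfrak q'\cap U$, with $\mathfrak q'$ any $\mathfrak p$-primary ideal.

We have $I_{\mathfrak p}=\mathfrak q_{\mathfrak p}\cap U_{\mathfrak p}$, so $(U/I)_{\mathfrak p}$ embeds in $(S/\mathfrak q)_{\mathfrak p}$ and has finite length. It is the largest finite-length submodule of $(S/I)_{\mathfrak p}$, because $\mathfrak p$ is not associated to $U$.

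The ideals allowed in the chain are contracted from $S_{\mathfrak p}$, so they are determined by their localizations. Conversely, any ideal $L$ with $I_{\mathfrak p}\subseteq L\subsetneq U_{\mathfrak p}$ equals $(L+\mathfrak q_{\mathfrak p})\cap U_{\mathfrak p}$. The ideal $L+\mathfrak q_{\mathfrak p}$ is then proper, hence $\mathfrak pS_{\mathfrak p}$-primary, so $L$ contracts to an allowed ideal. Maximal chains therefore correspond to composition series of $(U/I)_{\mathfrak p}$.
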